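\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{Zone diagrams, distance $k$-sectors,\\ and the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distance $k$-sector of two sites consists of $k-1$ sets between them, each
equidistant from its two neighbors. For $n$ sites the same rule gives a
sequence of diagrams that begins with the Voronoi diagram ($k=2$) and the zone
diagram ($k=3$). We determine the limit of this sequence in every proper
geodesic space: the sets converge to the level sets of an absolutely minimal
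Lipschitz extension. For two sites in Euclidean space, this is the potential
of the infinity Laplacian.

The convergence follows from an inequality that holds for every $k$ and every
diagram, whether or not the diagram is unique. Measured in values of the
potential, the error is $O(1/k)$ wherever the slope is nonzero, and at most
$(1+o(1))\ln k/k$ on every bounded set. The latter bound is attained,
including its constant. For two points in Euclidean space we give the limit
curves explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Zone diagrams and distance $k$-sectors divide a space among given sites by an
equilibrium rule. Let $(X,\dist)$ be a metric space. Throughout the paper $X$
is \emph{proper} (closed balls are compact) and \emph{geodesic} (any two points
are joined by a path whose length is their distance). Every finite-dimensional
normed space is an example. The \emph{sites} are nonempty closed sets
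$P_1,\dots,P_n\subseteq X$, $n\ge2$, with
\[
D:=\min_{i\ne j}\dist(P_i,P_j)>0 .
\]
We write $P$ for their union, and we put
$\dom(A,B):=\{x:\dist(x,A)\le\dist(x,B)\}$.

A \emph{zone diagram} is a tuple of regions satisfying
$R_i=\dom(P_i,\bigcup_{j\ne i}R_j)$. A \emph{distance $k$-sector} of two sites
is a tuple of nonempty sets $C^1,\dots,C^{k-1}$ such that $C^l$ is the set of
points equidistant from $C^{l-1}$ and $C^{l+1}$, where $C^0=P_1$ and
$C^k=P_2$. Both notions are due to Asano, Matou\v sek, and Tokuyama
\cite{AMTtri,AMTzone}. They came from a question of Murata: how should $k-1$
wires be routed between two obstacles so as to keep them well apart?

Earlier work treats one value of $k$ at a time. Reem and Reich \cite{RR}
showed that two sites always have a zone diagram. Kawamura, Matou\v sek, and
Tokuyama \cite{KMT} proved existence and uniqueness for $n$ sites under a
smooth and rotund norm, and showed that uniqueness can fail without
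smoothness. Reem \cite{Reem} studied the iterative construction. Imai et
al.\ \cite{IKMRT} proved that $k$-sectors exist in all proper geodesic spaces
and conjectured uniqueness in the Euclidean case. Fraser et al.\ \cite{Fraser}
confirmed this for $k=4$ and two points in the plane.

These results do not say where the curves of a $k$-sector lie, how the
solutions for different $k$ are related, or how far apart two solutions can be
when uniqueness fails. We answer these questions by showing that a single
function, independent of $k$, governs all the solutions.

\subsection*{Zone diagrams with many layers}
The two notions can be treated together. For $k\ge2$, a \emph{$k$-fold zone
diagram} is an array of sets $R_i^l$, $1\le i\le n$, $0\le l\le k-1$, such
that $R_i^0=P_i$ and
\begin{equation}\label{e:def}
R_i^l=\dom\bigl(R_i^{l-1},S_i^{l+1}\bigr)\quad(1\le l\le k-1),
\qquad\text{where}\quad S_i^l:=\bigcup_{j\ne i}R_j^{k-l}.
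\end{equation}
Its \emph{fronts} are the sets $C_i^l:=R_i^l\cap S_i^l$, $1\le l\le k-1$. The
\emph{gap} at a point $x$ of the front $C_i^l$ is
$r(x):=\dist(x,R_i^{l-1})$.

The tuple $(R_1^1,\dots,R_n^1)$ is the Voronoi diagram when $k=2$, and it is a
zone diagram when $k=3$. For $n=2$, equation \eqref{e:def} defines the
\emph{$k$-gradations} of \cite{IKMRT}. By \cite[Propositions~1 and~2]{IKMRT}
these always exist, and the tuples $(C_1^1,\dots,C_1^{k-1})$ obtained from
them are exactly the $k$-sectors. For general $n$ and $k$,
Appendix~\ref{s:exist} proves existence when geodesics do not branch, which
covers rotund norms and complete Riemannian manifolds. The estimates below
apply to every solution of \eqref{e:def} in any proper geodesic space.

\subsection*{The limit}
Let $T$ be the star obtained by gluing $n$ segments of length $\frac12$, the
\emph{legs}, at a common end, and let $e_1,\dots,e_n$ be the free ends. A
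Lipschitz map $u\colon X\to T$ with $u=e_i$ on $P_i$ is \emph{absolutely
minimal} if, for every open $V\subseteq X\setminus P$, its Lipschitz constants
on $V$ and on $\bd V$ are equal. Naor and Sheffield \cite{NS} proved that
there is exactly one such map. We call it the \emph{potential} of the sites,
and we set
\[
u_i(x):=\dist_T(u(x),e_i),\qquad
|\nabla u|(x):=\limsup_{y\to x}\frac{\dist_T(u(x),u(y))}{\dist(x,y)} .
\]
For $n=2$ we have $T=[0,1]$, and $u_1$ is the absolutely minimal extension in
the sense of Aronsson \cite{Aro}; see \cite{Jen,PSSW}. In Euclidean space it
is the bounded viscosity solution of the infinity Laplace equation
\[
\sum_{a,b}\partial_au_1\,\partial_bu_1\,\partial_a\partial_bu_1=0
\ \text{ outside }P,\qquad u_1=0\text{ on }P_1,\quad u_1=1\text{ on }P_2 .
\]
Our main result is the following, where $1/0$ is read as $\infty$.

\begin{theorem}\label{t:main}
For every $k$-fold zone diagram in a proper geodesic space and every point $x$
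of a front $C_i^l$,
\[
\bigl|k\,u_i(x)-l\bigr|\ \le\
\min\Bigl\{\ \ln\frac{k\,r(x)}{D},\ \ \ln\frac1{D\,|\nabla u|(x)}\ \Bigr\}.
\]
\end{theorem}

The bound involves neither the dimension, nor the number of sites, nor any
modulus of smoothness or convexity. The proof is in Sections~\ref{s:prelim}
and~\ref{s:main}.

Call a level $l$ \emph{inner} if $1\le l\le k/2$, or if $n=2$ and
$1\le l\le k-1$. We will see that every front is covered by fronts of inner
levels.

\begin{cor}\label{c:regions}
Let $\lambda_i(x):=\ln\max\{1,\,k\dist(x,P_i)/D\}$. For every $k$-fold zone
diagram and every inner level $l$,
\[
\{x: k\,u_i(x)<l-\lambda_i(x)\}\ \subseteq\ R_i^l\ \subseteq\
\{x: k\,u_i(x)\le l+\lambda_i(x)\}.
\]
Suppose that a diagram and an inner level $l_k$ are chosen for each $k$, and
that $l_k/k\to t$, where $t$ is not one of the at most countably many local
extreme values of $u_i$. Then the fronts $C_i^{l_k}$ converge to $\{u_i=t\}$.
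\end{cor}

Convergence of closed sets means locally uniform convergence of their distance
functions; in a compact space this is Hausdorff convergence. Thus the
non-uniqueness found in \cite{KMT,IKMRT} disappears in the limit, under every
norm. In a compact space, any two $k$-fold zone diagrams of the same sites
satisfy $R_i^l\subseteq\tilde R_i^{m}$ for all inner levels with
$m>l+2\ln(k\operatorname{diam}X/D)$.

For two sites we also obtain the position and the spacing of the curves.

\begin{cor}\label{c:gaps}
Let $n=2$, let a $k$-sector be chosen for each $k$, and let $x\notin P$ be a
point with $s:=|\nabla u|(x)>0$.
\begin{enumerate}
\item[(a)] If $x$ lies in one of the sets $C^l$ and $\{u_1=l/k\}$, where
$1\le l\le k-1$, then its distance from the other is at most
$\frac1{ks}\ln\frac1{Ds}$.
\item[(b)] If $x_k$ lies on the $k$-sector and $x_k\to x$, then
$\liminf k\,r(x_k)\ge1/s$. For some such sequence, $k\,r(x_k)\to1/s$.
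\end{enumerate}
\end{cor}

Part (b) explains what $k$-sectors optimize in Murata's problem. The narrowest
spacing near $x$ is asymptotically $1/(k|\nabla u|(x))$, and the potential is
the function whose Lipschitz constant cannot be lowered on any open set by a
change inside that set.

\subsection*{The rate}
On a bounded set, Theorem~\ref{t:main} bounds $|u_i(x)-l/k|$ by
$(1+o(1))\ln k/k$. Both the logarithm and its coefficient are necessary, even
for one fixed pair of sites.

\begin{theorem}\label{t:sharp}
There are two sites in a compact geodesic space such that, for every choice of
a $k$-sector for each $k$,
\[
\max_{1\le l\le k-1}\ \max_{x\in C^l}\ \Bigl|u_1(x)-\frac lk\Bigr|
=(1+o(1))\frac{\ln k}k .
\]
\end{theorem}

The space, constructed in Section~\ref{s:sharp}, is a tree. We do not know
whether the logarithm is needed in Euclidean space.

\subsection*{Two points in Euclidean space}
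In the original setting of \cite{AMTtri} the limit can be written down. For
$t>0$ and $|\theta|\le\pi$, with sums over $m=1,3,5,\dots$, let
\begin{align*}
h(t,\theta)&:=\frac4\pi\sum_m\frac{e^{-m^2t/4}}m\sin\frac{m\theta}2,\\
\Phi(t,\theta)&:=\frac4\pi\,e^{t+\ii\theta}\sum_m\frac{e^{-m^2t/4}}{4-m^2}
\Bigl(m\sin\frac{m\theta}2+2\ii\cos\frac{m\theta}2\Bigr).
\end{align*}

\begin{theorem}\label{t:two}
Let $P_1=\{1\}$ and $P_2=\{-1\}$ in the Euclidean plane $\mathbb C$. Then
$\Phi$ is a diffeomorphism of $(0,\infty)\times(-\pi,\pi)$ onto the open upper
halfplane, and $u_1\circ\Phi=(1+h)/2$. If $1\le l\le k-1$ and
$h(t,\theta)=2l/k-1$, then the $l$th curve of every $k$-sector passes within
distance $2te^t/k$ of $\Phi(t,\theta)$. In $\R^d$, $d\ge2$, the potential is
obtained from its values on the halfplane by symmetry about the line through
the sites.
\end{theorem}

The formula is found by the hodograph method, following Brustad's computation
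of the potential of a punctured square \cite{Bru}.

The infinity Laplacian has been proposed for interpolating between level lines
\cite{CMS}, and it has several known discretizations
\cite{Obe,LeG,PSSW,AS}. Those schemes prescribe a grid or a step length in $X$
and solve for the values. In \eqref{e:def} the values are prescribed, and the
step length $r(x)$ is an unknown that varies over many scales. This variation
is the source of the logarithm. As far as we know, the connection with
$k$-sectors and zone diagrams has not been observed before.

\section{Preliminaries}\label{s:prelim}

We first collect what is needed about the potential. Absolute minimality for
$V=X\setminus P$ shows that $u$ is $\frac1D$-Lipschitz on the closure of $V$.
The same holds on $P$, and hence on the geodesic space $X$. From the shape of
$T$ we have $0\le u_i\le1$ and $u_i+u_j\ge1$ for $i\ne j$. Also,
$|u_i(y)-u_i(x)|=\dist_T(u(x),u(y))$ for all $y$ close enough to $x$, so
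$|\nabla u|$ is the slope of each $u_i$.

\begin{lemma}[Ascent lemma]\label{l:ascent}
Let $z\notin P$ and $s:=|\nabla u|(z)>0$. For every $i$ there are $j\ne i$ and
a $1$-Lipschitz path $\gamma\colon[0,L]\to X$ from $z$ to $P_j$ such that
\[
u_i(\gamma(t'))-u_i(\gamma(t))\ge s\,(t'-t)\qquad(0\le t\le t'\le L).
\]
\end{lemma}

This is a form of the increasing slope estimate of Crandall, Evans, and
Gariepy \cite{CEG}; see Appendix~\ref{s:ascent} for a proof. The proofs of
Theorem~\ref{t:main} and Corollary~\ref{c:regions} use only three properties
of the map $u\colon X\to T$: its values on $P$, its Lipschitz constant, and
this lemma.

Now fix a $k$-fold zone diagram. The sets $R_i^l$ are closed and increase
with~$l$. For $n=2$ the next lemma is contained in \cite{IKMRT}.

\begin{lemma}\label{l:basic}
\textup{(a)} If $i\ne j$ and $a+b\le k-1$, then $R_i^a\cap R_j^b=\emptyset$.

\textup{(b)} If $l$ is inner, then $R_i^l\cup S_i^l=X$. Hence $C_i^l$ contains
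$\bd R_i^l$ and $\bd S_i^l$.
\end{lemma}

\begin{proof}
(a) Take a counterexample $x\in R_i^a\cap R_j^b$ with $a+b$ minimal. The sites
are disjoint, so we may assume $a\ge1$. Then $x\in R_j^b\subseteq S_i^{a+1}$,
and \eqref{e:def} gives $x\in R_i^{a-1}$, contrary to minimality.

(b) Let $x\notin R_i^l$, and choose $j\ne i$ with
\[
\dist(x,R_j^{k-l-1})=\dist(x,S_i^{l+1})<\dist(x,R_i^{l-1}).
\]
If $q$ is a third index, then $l\le k/2$, and so
$R_q^{l-1}\subseteq R_q^{k-l-1}\subseteq S_i^{l+1}$. Thus
$\dist(x,R_j^{k-l-1})\le\dist(x,R_q^{l-1})$ for all $q\ne j$. This says that
$x\in R_j^{k-l}\subseteq S_i^l$.
\end{proof}

Passing to a nearest point of an adjacent layer never increases the gap. For
$k=3$ this observation drives the uniqueness proof in \cite{KMT}.

\begin{lemma}[Gap lemma]\label{l:gap}
Let $x\in C_i^l$ have gap $r$, and let $j\ne i$ be any index with
$x\in R_j^{k-l}$.
\begin{enumerate}
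\item[(a)] We have $r=\dist(x,S_i^{l+1})>0$, and $x$ lies on $C_j^{k-l}$ with
the same gap.
\item[(b)] Let $y$ be a point of $R_i^{l-1}$ nearest to $x$. Every geodesic
from $x$ to $y$ lies in $R_i^l$. If $l\ge2$, then $y\in C_i^{l-1}$ and
$r(y)\le r$.
\item[(c)] A path in $R_i^l$ of length at most $lr$ joins $x$ to $P_i$.
Moreover, $r\ge D/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x\in R_i^l\subseteq S_j^{k-l}$, so $x\in C_j^{k-l}$. By
\eqref{e:def},
\[
r\le\dist(x,S_i^{l+1})\le\dist(x,R_j^{k-l-1})\le\dist(x,S_j^{k-l+1})
\le\dist(x,R_i^{l-1})=r,
\]
so equality holds throughout. Lemma~\ref{l:basic}(a) gives $r>0$.

(b) A point $z$ of the geodesic satisfies
$\dist(z,R_i^{l-1})\le r-\dist(x,z)\le\dist(z,S_i^{l+1})$, so $z\in R_i^l$.
Let $l\ge2$. By the equalities above, $y$ is nearest to $x$ both in
$R_i^{l-1}$ and in $S_j^{k-l+1}$, and so it lies on the boundaries of both
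sets. One of the levels $l-1$ and $k-l+1$ is inner. Hence
Lemma~\ref{l:basic}(b) gives $y\in S_i^{l-1}$ or
$y\in R_j^{k-l+1}\subseteq S_i^{l-1}$. In both cases $y\in C_i^{l-1}$, and
$r(y)=\dist(y,S_i^l)\le\dist(y,x)=r$.

(c) Iterating (b) gives the path. In the same way $\dist(x,P_j)\le(k-l)r$, and
therefore $D\le kr$.
\end{proof}

\section{The main estimate}\label{s:main}

In this section we prove Theorem~\ref{t:main}. The statement is invariant
under scaling, so we assume $D=k$. We put $U_i:=ku_i$ and
$s(z):=k|\nabla u|(z)$. Then $U_i$ is $1$-Lipschitz, $s\le1$, and all gaps are
at least~$1$.

The plan is a maximum principle for the quantity $U_i(x)-l-c\ln r(x)$ on the
fronts. First we follow an ascending path of $U_i$ across successive fronts.
If the path needs a long time to cross a layer, then $U_i$ gains much, and if
it needs a short time, then it arrives where the gap is small. Either way the
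quantity becomes large, and this bounds the slope at the starting point. Then
we descend to $P_i$ by the gap lemma, and the slope bound shows that a nearly
maximal value persists all the way down. The second step needs $c>1$, and we
let $c\to1$ at the end.

We write $b_+:=\max\{b,0\}$.

\begin{lemma}\label{l:slope}
Let $c\ge1$ and $M\ge0$ be such that $U_q(w)\le m+c\ln r(w)+M$ for all $q$,
$m$, and $w\in C_q^m$. Let $1\le l\le k-1$ and $z\in R_i^l\setminus P$, and
suppose that $s:=s(z)>0$. Then, with $a:=\dist(z,R_i^{l-1})$,
\[
U_i(z)+(1-sa)_+\le l+c\ln\frac1s+M .
\]
\end{lemma}

\begin{proof}
Take $j$ and $\gamma$ from Lemma~\ref{l:ascent}, so that $U_i$ increases at
rate at least $s$ along~$\gamma$. We have
\begin{equation}\label{e:leg}
U_q\ge U_i\quad\text{on $\gamma$, for every }q\ne j .
\end{equation}
Indeed, where $U_i\le k/2$ this follows from $U_i+U_q\ge k$ for $q\ne i$. Once
$U_i>k/2$, the path $u\circ\gamma$ never meets the center of $T$ again. It
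ends at $e_j$, so it is then in the $j$th leg, where $U_q=U_i$.

For $0\le m\le k-1$ define
\[
A^m:=R_i^m\ \text{ if }m\le k/2,\qquad
A^m:=S_j^{k-m}=\bigcup_{q\ne j}R_q^m\ \text{ if }m>k/2 .
\]
These closed sets increase with $m$, contain $R_i^m$, and miss $P_j$. For
$l\le m\le k-1$, let $t_m<L$ be the last time at which $\gamma$ is in $A^m$,
and let $w_m:=\gamma(t_m)\in\bd A^m$. We also put $t_{l-1}:=-a$ and $t_k:=L$,
and we let $\tau_m:=t_m-t_{m-1}$ for $l\le m\le k$.

We claim that $w_m\in C_q^m$ for some $q\ne j$, with
$r(w_m)\le\dist(w_m,A^{m-1})$. For $m\le k/2$ this is
Lemma~\ref{l:basic}(b), with $q=i$. For $m>k/2$ the same lemma gives
$w_m\in C_j^{k-m}$. By Lemma~\ref{l:gap}(a), $w_m$ then lies on some $C_q^m$,
$q\ne j$, with gap $\dist(w_m,S_j^{k-m+1})$. The claim follows because
$A^{m-1}\subseteq S_j^{k-m+1}$.

Next, $\dist(w_m,A^{m-1})\le\tau_m$. For $m>l$ this holds because
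$w_{m-1}\in A^{m-1}$, and for $m=l$ because $\dist(z,A^{l-1})\le a$. So
$\tau_m\ge r(w_m)\ge1$, and the hypothesis together with \eqref{e:leg} gives
\begin{equation}\label{e:cross}
U_i(z)+st_m\le m+c\ln\tau_m+M
\end{equation}
for $l\le m\le k-1$. This holds for $m=k$ as well, since $U_i(z)+st_k\le k$
and, by Lemma~\ref{l:gap}(a),
$\tau_k\ge\dist(w_{k-1},P_j)\ge r(w_{k-1})\ge1$.

If $l\le m\le k$ and all of $s\tau_l,\dots,s\tau_m$ exceed $1$, then, as
$t_l\ge0$,
\begin{equation}\label{e:long}
st_m\ge(1-sa)_++m-l .
\end{equation}
If this happens for $m=k$, then $U_i(z)+(1-sa)_+\le l$, and we are done
because $s\le1$ and $M\ge0$. Otherwise, let $m$ be the first index with
$s\tau_m\le1$. Then $c\ln(s\tau_m)\le\ln(s\tau_m)\le s\tau_m-1$, and
\eqref{e:cross} yields
\[
U_i(z)+st_{m-1}\le m-1+c\ln\frac1s+M .
\]
For $m=l$ this is the assertion, since $t_{l-1}=-a$ and $sa\le s\tau_l\le1$.
For $m>l$ the assertion follows by applying \eqref{e:long} to $m-1$.
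\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $c>1$, and let $M\le k$ be the supremum of $U_i(x)-l-c\ln r(x)$ over all
$i$, $l$, and $x\in C_i^l$. Suppose that $M>0$. Define the \emph{slack} of
$x\in C_i^l$ as $M+l+c\ln r(x)-U_i(x)$. Slacks are nonnegative, and their
infimum is~$0$.

Let $x\in C_i^l$ have gap $r$, and let $y$ be a nearest point of $R_i^{l-1}$.
On a geodesic from $x$ to $y$, let $z(\theta)$ be the point at distance
$\theta r$ from $x$, and put
\[
G(\theta):=M+l-\theta+c\ln r-U_i(z(\theta)),\qquad0\le\theta\le1 .
\]
Then $G(0)$ is the slack of $x$. If $l\ge2$, then $G(1)$ is at least the slack
of $y$, by Lemma~\ref{l:gap}(b). If $l=1$, then $G(1)=M+c\ln r\ge M$.

The function $G$ is Lipschitz, and $G'\le\sigma-1$ almost everywhere, where
$\sigma:=r\,s(z(\theta))$. Consider $\theta\in(0,1)$ with $\sigma>1$. The
point $z(\theta)$ lies in $R_i^l$, at distance $(1-\theta)r>0$ from
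$R_i^{l-1}$, and so it is not in $P$. Lemma~\ref{l:slope} gives
\begin{align*}
G(\theta)&\ge c\ln\sigma-\theta+\bigl(1-\sigma(1-\theta)\bigr)_+\\
&\ge c\ln\sigma+\frac1\sigma-1\ \ge\ (c-1)\ln\sigma .
\end{align*}
Here we used $b_+\ge b/\sigma$ and then $\ln\sigma\ge1-1/\sigma$. It follows
that
\[
G'\le e^{G_+/(c-1)}-1\quad\text{almost everywhere}.
\]
In particular, with $K:=2/(c-1)$, we have $G'\le KG_+$ as long as $G\le c-1$.
By Gronwall's inequality, $G(1)\le e^KG(0)$ whenever $e^KG(0)<c-1$.

Now start from a front point whose slack $\eta$ satisfies
$e^{kK}\eta<\min\{M,c-1\}$, and pass repeatedly from $x$ to $y$ until $P_i$ is
reached. There are fewer than $k$ steps, and the last one gives
$M\le e^{kK}\eta$, a contradiction. So $M\le0$ for every $c>1$, and hence
\begin{equation}\label{e:first}
U_i(x)\le l+\ln r(x)\qquad(x\in C_i^l).
\end{equation}
We may now use Lemma~\ref{l:slope} with $c=1$ and $M=0$, which gives
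\begin{equation}\label{e:second}
U_i(z)\le l+\ln\frac1{s(z)}\qquad(z\in R_i^l\setminus P,\ 1\le l\le k-1).
\end{equation}
Fronts miss $P$ by Lemma~\ref{l:basic}(a), so both upper bounds in the theorem
are proved. For the lower bounds, recall that $x\in C_i^l$ also lies on some
$C_j^{k-l}$, $j\ne i$, with the same gap, and that $U_i\ge k-U_j$.
\end{proof}

\section{Convergence of regions and gaps}\label{s:conv}

\begin{proof}[Proof of Corollary~\ref{c:regions}]
We keep the normalization of Section~\ref{s:main}. Let either $A=R_i^l$ and
$F=e^{U_i-l}$, or $A=S_i^l$ and $F=e^{l-U_i}$. Since $R_i^l\cup S_i^l=X$, both
inclusions follow once we show that $F(x)\le\dist(x,P_i)$ for every $x\in A$
with $F(x)>1$.

If $z\in A$ and $F(z)>1$, then $z\notin P$, and the slope $F(z)s(z)$ of $F$ at
$z$ is at most~$1$. For $A=R_i^l$ this is \eqref{e:second}. For $A=S_i^l$ it
follows from \eqref{e:second} for a set $R_j^{k-l}$, $j\ne i$, containing $z$,
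together with $U_i\ge k-U_j$.

Follow a geodesic from $x$ to a nearest point of $P_i$, and stop at the first
point $w$ with $F(w)=1$ or $w\in C_i^l$. Such a point exists: in the first
case $F<1$ on $P_i$, and in the second case the geodesic has to meet
$\bd A\subseteq C_i^l$. Before reaching $w$ we stay in $A\cap\{F>1\}$, so
$F(x)\le F(w)+\dist(x,w)$. If $w\in C_i^l$, then
$F(w)\le r(w)\le\dist(w,P_i)$ by Theorem~\ref{t:main}. If $F(w)=1$, then
$F(w)\le l=U_i(w)\le\dist(w,P_i)$. In both cases $F(x)\le\dist(x,P_i)$.

Now let $l_k/k\to t$. Since $r(x)\le\dist(x,P_i)$, Theorem~\ref{t:main} shows
that every accumulation point of a sequence $x_k\in C_i^{l_k}$ lies in
$\{u_i=t\}$. Conversely, every ball centered in $\{u_i=t\}$ contains a point
with $u_i<t$ and a point with $u_i>t$. For large $k$ the former is in
$R_i^{l_k}$ and the latter is not. The ball is connected, so it meets
$\bd R_i^{l_k}\subseteq C_i^{l_k}$. In a proper space these two statements
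amount to convergence. Finally, every local extreme value of $u_i$ is its
maximum or minimum on a member of a countable base of $X$, so there are at
most countably many.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gaps}]
Here we use the original metric. Note that $u_2=1-u_1$.

(a) If $x\in C^l$, then $|u_1(x)-l/k|\le\frac1k\ln\frac1{Ds}$. So the
ascending path of $u_1$ or of $u_2$ given by Lemma~\ref{l:ascent} reaches
$\{u_1=l/k\}$ within the stated distance. Conversely, let $u_1(x)=l/k$. After
exchanging the sites if necessary, we have $x\in R_1^l$. Let $w=\gamma(t)$ be
the last point in $R_1^l$ of the ascending path of $u_1$ from $x$. Then
$w\in C^l$, and the rest of the path shows that $|\nabla u|(w)\ge s$. Hence
$kst\le ku_1(w)-l\le\ln\frac1{Ds}$.

(b) Suppose that $x_k\in C^{l_k}$ and $kr(x_k)\le\rho$ along a subsequence.
Since $\dist(x_k,P_1)\le l_k\rho/k$, we have $l_k>\delta k$ for all small
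$\delta>0$ and large $k$. Applying Lemma~\ref{l:gap}(b) $\lfloor\delta k\rfloor$
times, we find a point of $C^{l_k-\lfloor\delta k\rfloor}$ within distance
$\delta\rho$ of $x_k$. By Theorem~\ref{t:main}, an accumulation point $y$ of
these points has $u_1(y)=u_1(x)-\delta$, and $\dist(x,y)\le\delta\rho$.
Letting $\delta\to0$ gives $s\ge1/\rho$.

For the second claim, let $\gamma$ be the ascending path of $u_1$ from $x$,
and let $\delta=k^{-1/2}$. By Corollary~\ref{c:regions}, at least
$ks\delta-O(\ln k)$ consecutive levels $l$ satisfy $\gamma(0)\in R_1^l$ and
$\gamma(\delta)\notin R_1^l$. For these levels, the last times
$t_l\in[0,\delta]$ with $\gamma(t_l)\in R_1^l$ increase with $l$. We have
$\gamma(t_l)\in C^l$, and the gap there is at most $t_l-t_{l-1}$ for all but
the first level. So one of these gaps is at most $(1+o(1))/(ks)$.
\end{proof}

\section{The case of two points}\label{s:two}

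\begin{proof}[Proof of Theorem~\ref{t:two}]
The function $h$ solves $h_t=h_{\theta\theta}$ with initial values
$\operatorname{sign}\sin(\theta/2)$. Hence $|h|\le1$, and
$h(t,\theta)\to\operatorname{sign}\theta$ as $t\to0$ for $|\theta|\le\pi$.
Jacobi's product formula for $\vartheta_2$ \cite[Chapter~21]{WW} reads
\[
h_\theta=\frac2\pi e^{-t/4}\cos\frac\theta2\,
\prod_{\nu\ge1}(1-e^{-2\nu t})(1+2e^{-2\nu t}\cos\theta+e^{-4\nu t}).
\]
So $h_\theta>0$ for $|\theta|<\pi$, while $h_\theta(t,\pi)=0$ and
$h_t(t,\pi)=h_{\theta\theta}(t,\pi)<0$. Termwise differentiation gives
\begin{equation}\label{e:Phi}
\Phi_\theta=-e^{t+\ii\theta}h_\theta,\qquad
\Phi_t=e^{t+\ii\theta}(-h_t+\ii h_\theta).
\end{equation}
Thus the Jacobian of $\Phi$ is $e^{2t}h_\theta^2$, which is positive on
$\Sigma:=(0,\infty)\times(-\pi,\pi)$.

The imaginary part of $\Phi$ vanishes at $\theta=\pm\pi$, and its derivative
in $\theta$ is $-e^th_\theta\sin\theta$. So $\Phi$ maps $\Sigma$ into the open
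upper halfplane $H$. As $t\to\infty$, the term $m=1$ dominates, and
$|\Phi|\to\infty$ uniformly in $\theta$. As $t\to0$,
\begin{equation}\label{e:zero}
\Phi(t,\theta)+h(t,\theta)=\Phi(t,0)+
\int_0^\theta(1-e^{t+\ii\varphi})h_\theta(t,\varphi)\,d\varphi
\ \longrightarrow\ 0
\end{equation}
uniformly in $\theta$. Indeed, $\Phi(t,0)\to0$ because the sum of $1/(4-m^2)$
over odd $m\ge1$ telescopes to $0$, and the measures $h_\theta\,d\varphi$ on
$[-\pi,\pi]$ have mass at most $2$ and concentrate at~$0$. It follows that
$\Phi\colon\Sigma\to H$ is a proper local diffeomorphism, and so a covering.
As $H$ is simply connected, $\Phi$ is a diffeomorphism.

We regard $t$ as a function on $H$, and we put $v:=h\circ\Phi^{-1}$. By
\eqref{e:Phi}, $\nabla v=-e^{-t+\ii\theta}$. Thus $v$ extends to a
$1$-Lipschitz function on $\overline H$. By \eqref{e:Phi} and \eqref{e:zero},
the real function $\Phi(t,\pi)=-\Phi(t,-\pi)$ decreases strictly from $-1$ to
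$-\infty$. Together with \eqref{e:zero}, this shows that $t$ extends
continuously to $\overline H$, that the parametrization remains valid on the
two rays $\theta=\pm\pi$, and that $t=0$ and $v(x)=-x$ on $[-1,1]$. In
particular, the slope of $v$ is at most $e^{-t}$ everywhere in $\overline H$.

From any point of $\overline H$ we can reach $-1$ by a path along which $v$
increases at rate at least $e^{-t}$, where $t$ is the value at the starting
point. From $\Phi(t,\theta)$, first increase $\theta$ to $\pi$ with $t$ fixed;
by \eqref{e:Phi} the rate is exactly $e^{-t}$. Then follow the real axis to
$-1$; the rate at $\Phi(t',\pi)$ is $e^{-t'}\ge e^{-t}$. From a point of
$[-1,1]$, follow this segment. By the symmetry $\theta\mapsto-\theta$, the
same holds for $-v$ and the point~$1$.

Extend $v$ to $\R^d=\R\times\R^{d-1}$ as $v(x_1+\ii|x'|)$. The Lipschitz
constant, the bound on the slope, and the paths are all preserved. So
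$(1+v)/2$ has the three properties listed after Lemma~\ref{l:ascent}, and its
slope outside the sites is $e^{-t}/2$. The inclusions of
Corollary~\ref{c:regions} therefore hold for $(1+v)/2$ as well as for $u_1$.
Letting $k\to\infty$ shows that the two functions coincide. The bound
$2te^t/k$ is Corollary~\ref{c:gaps}(a) with $D=2$ and $s=e^{-t}/2$.
\end{proof}

\section{An example with logarithmic error}\label{s:sharp}

The example consists of combs. The whole spine of a comb stays on one front,
while each tooth lowers the potential a little.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Start with the segment $[0,1]$. For each sufficiently large $k$, let
$m:=\lceil\ln^2k\rceil$ and $N:=\lfloor k/\ln^3k\rfloor$, and attach the
following \emph{comb}. Its \emph{spine} is a path $v_1v_2\cdots v_N$ with
edges of length $1/k$, where $v_1$ is the point $m/k$ of the segment. At each
$v_j$, $2\le j\le N$, there is a \emph{tooth}, a segment of length $(m+1)j/k$.
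The combs shrink to the point $0$ as $k\to\infty$, so the resulting tree $X$,
with its path metric, is compact. Let $P_1$ consist of $0$ and the tips of all
teeth, and let $P_2=\{1\}$. These sets are closed, and $D=1$. The upper bound
follows from Theorem~\ref{t:main}.

For the lower bound, fix $k$ and a $k$-sector, and consider the $k$th comb.
Multiply all distances by $k$, use the notation of Section~\ref{s:main}, and
omit the subscript $i=1$. On the segment $[0,k]$ we have $U(x)=x$ and $s=1$.
This segment meets every front $C^l$, and by Theorem~\ref{t:main} it does so
at the point~$l$. In particular, $v_1\in C^m$ and $m+1\in S^{m+1}$.

We claim that the spine lies in $S^m=\dom(S^{m+1},R^{m-1})$. For
$1\le t\le N$, let $v(t)$ be its point at distance $t-1$ from $v_1$. Then
$\dist(v(t),S^{m+1})\le t$. Since $r(v_1)\ge1$, all points of $R^{m-1}$
outside the comb are at distance at least $t$ from $v(t)$. So it suffices to
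show that $\dist(v(t),Y)>t$ for all $t$, where $Y$ is the part of $R^{m-1}$ in
the comb.

Suppose not, and take the least $t$ with $\dist(v(t),Y)\le t$. Equality holds,
by continuity if $t>1$ and because $r(v_1)\ge1$ if $t=1$. Hence
$v([1,t])\subseteq S^m$, and some $y\in Y$, at distance $t$ from $v(t)$, is a
point of $R^{m-1}$ nearest to $v(t)$. Thus $y\in\bd R^{m-1}\subseteq C^{m-1}$.
Let $v(t')$ be the point where the geodesic from $v(t)$ to $y$ leaves
$v([1,t])$. Then $\dist(y,v(t'))=t'$, and so $r(y)=\dist(y,S^m)\le t'$. By
Lemma~\ref{l:gap}(c), a path in $R^{m-1}$ of length at most $(m-1)t'$ joins
$y$ to $P_1$. This path avoids $v(t')\in S^m$, so it ends at the tip of a
tooth of our comb with index $j\ge t'$. That tip is then within distance $mt'$
of $v(t')$, although the tooth has length $(m+1)j>mt'$. This contradiction
proves the claim.

By absolute minimality, $U$ is affine on each tooth. Hence
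$s(v_j)\ge U(v_j)/((m+1)j)$ for $j\ge2$. Every path from $v_j$ to $P_2$ passes
through $v_{j-1}$, and so Lemma~\ref{l:ascent} gives
\[
U(v_{j-1})\ge U(v_j)\Bigl(1+\frac1{(m+1)j}\Bigr).
\]
Let $E:=\sum_{j=2}^N1/j=(1+o(1))\ln k$. Multiplying these inequalities, we get
$m=U(v_1)\ge U(v_N)(1+E/(m+1))$. The last tooth joins $v_N\in S^m$ to $P_1$,
so it contains a point $x\in C^m$, and $U(x)\le U(v_N)$. Since $E=o(m)$,
\[
m-U(x)\ge\frac{mE}{m+1+E}=(1+o(1))\ln k . \qedhere
\]
\end{proof}

\appendix

\section{Existence of $k$-fold zone diagrams}\label{s:exist}

We say that \emph{geodesics do not branch} if two geodesics of equal length
with a common initial segment of positive length always coincide.

\begin{prop}\label{p:exist}
If geodesics in $X$ do not branch, then a $k$-fold zone diagram exists for all
$n,k\ge2$.
\end{prop}

As in \cite{AMTzone,KRR}, we use a topological fixed point theorem. We recall
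that in a proper space, nonempty closed sets $A_\nu$ converge to a nonempty
closed set $A$ exactly when every point of $A$ is a limit of points
$x_\nu\in A_\nu$, and every accumulation point of any sequence
$x_\nu\in A_\nu$ lies in~$A$.

\begin{proof}
Fix $\mu\in(0,1)$. For a nonempty closed set $A$ and a $1$-Lipschitz function
$g\ge0$, let
\[
\Gamma(A,g):=\{x:\dist(x,A)\le\mu g(x)\}\supseteq A .
\]
This operation is continuous. To see this, let $A_\nu\to A$, and let
$g_\nu\to g$ locally uniformly. Accumulation points of the sets
$\Gamma(A_\nu,g_\nu)$ lie in $\Gamma(A,g)$. Points of $A$, and points where the
defining inequality is strict, are limits of points of $\Gamma(A_\nu,g_\nu)$.
Such points are dense in $\Gamma(A,g)$, because a move of length $\delta$
towards a nearest point of $A$ lowers the left side by $\delta$ and the right
side by at most $\mu\delta$.

Consider the arrays $(g_i^l)$, $1\le i\le n$, $1\le l\le k-1$, of
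$1$-Lipschitz functions with $0\le g_i^l\le\dist(\cdot,P\setminus P_i)$. They
form a convex set, compact under locally uniform convergence. Given such an
array, define $R_i^0:=P_i$ and $R_i^l:=\Gamma(R_i^{l-1},g_i^l)$, and form the
new array $\dist(\cdot,S_i^{l+1})$. This is a continuous self-map, and by the
Schauder--Tychonoff theorem it has a fixed point. So there are sets with
\[
R_i^l=\{x:\dist(x,R_i^{l-1})\le\mu\dist(x,S_i^{l+1})\}.
\]

By the Arzel\`a--Ascoli theorem, we can let $\mu\to1$ along a sequence for
which all these sets converge. The limits are closed, increase with $l$, and
satisfy
\[
\{x:\dist(x,R_i^{l-1})<\dist(x,S_i^{l+1})\}\subseteq R_i^l\subseteq
\dom(R_i^{l-1},S_i^{l+1}).
\]
The proof of Lemma~\ref{l:basic}(a) needs only the second inclusion, so
$A:=R_i^{l-1}$ and $B:=S_i^{l+1}$ are disjoint.

It remains to show that every $x\in\dom(A,B)\setminus A$ is a limit of points
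strictly closer to $A$ than to $B$; compare \cite[Section~4]{IKMRT}. Let
$x'\ne x$ lie on a geodesic from $x$ to a nearest point $a\in A$. Suppose that
$\dist(x',b)\le\dist(x',a)$ for some $b\in B$. Since
$\dist(x,b)\ge\dist(x,a)$, the route from $x$ through $x'$ to $b$ is a
geodesic of length $\dist(x,a)$. Geodesics do not branch, so $a=b$, which is
impossible.
\end{proof}

\section{Proof of Lemma~\ref{l:ascent}}\label{s:ascent}

Let $f:=u_i$. Naor and Sheffield \cite[Section~2]{NS} prove that $f$ satisfies
\emph{comparison with distance functions from above}: if
$W\subseteq X\setminus P$ is open, $x\notin W$, $b\ge0$, $a\in\R$, and
$f\le a+b\dist(x,\cdot)$ on $\bd W$, then the same inequality holds on~$W$.

Let $x\notin P$ and $0<\eps<\dist(x,P)$. Let $x'$ maximize $f$ on the closed
ball $B(x,\eps)$, and put $b:=(f(x')-f(x))/\eps$. Comparison on the punctured
open ball gives
\begin{equation}\label{e:cone}
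f(w)\le f(x)+b\dist(x,w)\qquad(w\in B(x,\eps)).
\end{equation}
If $\delta:=\dist(x,w)<\eps/2$, the same argument for the ball
$B(w,\eps-\delta)\subseteq B(x,\eps)$ gives
\[
f(x)-f(w)\le\delta\,\frac{f(x')-f(w)}{\eps-\delta}=(b+o(1))\,\delta
\qquad(\delta\to0).
\]
Hence $|\nabla u|(x)\le b$. Suppose now that $|\nabla u|(x)\ge s$. Then
$b\ge s>0$, and \eqref{e:cone} forces $\dist(x,x')=\eps$. It also gives
$f(x')-f(w)\ge b\dist(w,x')$ for $w$ on a geodesic from $x$ to $x'$. Thus
\[
f(x')-f(x)\ge s\dist(x,x')\qquad\text{and}\qquad|\nabla u|(x')\ge s .
\]

Fix $\eta>0$, start at $z$, and repeat this step, always with
$\eps=\min\{\eta,\frac12\dist(x,P)\}$. Since $0\le f\le1$, the steps have total
length at most $1/s$. So the points converge, and the limit lies in $P$
because the step lengths tend to~$0$. Joining consecutive points by geodesics
gives a unit speed path from $z$ to $P$. It satisfies the inequality of the
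lemma up to an additive error of $2\eta(s+1/D)$. As $\eta\to0$, the
Arzel\`a--Ascoli theorem provides a limit path $\gamma$ that satisfies the
inequality exactly. We have $L\ge\dist(z,P)>0$, so $f(\gamma(L))>0$, and
$\gamma$ ends in a site other than~$P_i$. \qed

\end{document}
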